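\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[hcentering]{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Cp}{\mathbb{C}_+}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\providecommand{\abs}[1]{\left\lvert#1\right\rvert}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

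\title{A parity proof of the lower bound on the number of periodic solutions for asymptotically linear planar Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gidoni and Margheri proved that an asymptotically linear planar Hamiltonian system, nonresonant and with Maslov indices $i_0\neq i_\infty$ at the origin and at infinity, has at least $\abs{i_\infty-i_0}$ nontrivial $T$-periodic solutions, and one more when $i_0$ is even. We give a short, self-contained proof, which invokes neither the Poincar\'e--Birkhoff Theorem nor the bound on the fixed point index of area-preserving maps. Since linear maps are odd, a shortage of solutions would give the displacement of the lifted Poincar\'e map a continuous square root. A single use of Birkhoff's curve construction shows that no such root exists.
\end{abstract}

\section{Introduction}

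A planar Hamiltonian system whose small and large solutions rotate at different speeds can be studied in two ways. The topological way counts turns around the origin and applies the \emph{Poincar\'e--Birkhoff Theorem} \cite{Bir,BN}; see \cite{DR} for a survey. The variational way, which goes back to \cite{AZ,CZ}, compares the \emph{Maslov} (or \emph{Conley--Zehnder}) \emph{indices} $i_0$ and $i_\infty$ of the linearizations at zero and at infinity, and finds a nontrivial periodic solution whenever they differ.

Conley and Zehnder \cite{CZ} suggested that the number of solutions should be bounded below in terms of $\abs{i_\infty-i_0}$. Margheri, Rebelo and Zanolin \cite{MRZ} translated the indices into rotation estimates and confirmed this under parity restrictions, using a version of the Poincar\'e--Birkhoff Theorem that requires the inner twist at one point only. The sharp bound for all parities is due to Gidoni and Margheri \cite{GM}. The purpose of this paper is to give a simpler proof of their theorem.

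\medbreak
The setting is that of \cite{GM}. We study the system
\begin{equation}\label{eq:HS}
\dot z=JD_zH(t,z),\qquad z\in\R^2,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
under the following hypotheses.
\begin{itemize}[leftmargin=4em]
\item[(H$_\mathrm{reg}$)] $H$ is continuous, $T$-periodic in $t$ and of class $C^1$ in $z$, and $D_zH(t,\cdot)$ is Lipschitz with a constant independent of $t$.
\item[(H$_0$)] For each $t$ we have $D_zH(t,0)=0$, the Hessian $\A(t)=D_{zz}H(t,0)$ exists, and $\A$ is continuous in $t$.
\item[(H$_\infty$)] For some continuous matrix function $\B$ we have $D_zH(t,z)=\B(t)z+o(\abs z)$ as $\abs z\to\infty$, uniformly in $t$.
\end{itemize}
The result reads as follows (see Theorem~\ref{th:main}).

\begin{theorem*}[Gidoni--Margheri]
Assume \textup{(H$_\mathrm{reg}$)}, \textup{(H$_0$)} and \textup{(H$_\infty$)}, and let $\dot z=J\A(t)z$ and $\dot z=J\B(t)z$ be $T$-nonresonant, with $T$-Maslov indices $i_0$ and $i_\infty$. Then \eqref{eq:HS} has at least $\abs{i_\infty-i_0}$ nontrivial $T$-periodic solutions. If $i_0$ is even and $i_0\neq i_\infty$, it has at least $\abs{i_\infty-i_0}+1$.
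\end{theorem*}

The proof in \cite{GM} looks for solutions making $k$ turns, and has three cases. If $2k$ lies strictly between the indices, the Poincar\'e--Birkhoff Theorem gives two solutions. If $2k=i_\infty$, one solution comes from a topological degree, computed from explicit formulas for the linear Poincar\'e map. If $2k=i_0$, the degree gives one solution, and a second follows from Simon's theorem \cite{Sim} that an isolated fixed point of an area-preserving map has index at most one. Gidoni \cite{Gid} later gave a shorter derivation from a general degree theory for rotating solutions, again combined with the Poincar\'e--Birkhoff Theorem.

\medbreak
We treat the first and third cases together, by parity. A linear flow commutes with $z\mapsto-z$, so in polar coordinates its displacement winds an \emph{even} number of times along a circle. If there were at most one solution with $k$ turns, the displacement of the nonlinear map would then wind an even number of times along every loop, and so would have a continuous square root. Proposition~\ref{prop:noroot} excludes this. We prove it in full, and no fixed point index has to be computed or estimated. Besides basic ODE theory, including Liouville's theorem, we use only elementary properties of winding numbers.

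Most of the ingredients are classical. The curve in Lemma~\ref{lem:sign} and the comparison with the inverse map come from Birkhoff \cite{Bir}, with the localized push of Brown and Neumann \cite{BN}. The deformation of chords is also familiar from Hopf \cite{Hopf}, and the twist at a single boundary point is taken from \cite{MRZ}. For loops of nonzero index under the usual twist condition, see \cite{Fra,LW}. In the case $2k=i_\infty$ we keep the degree argument of \cite{GM}, with a shorter computation. What is new, to our knowledge, is the parity argument, which lets Birkhoff's construction do the work of both the Poincar\'e--Birkhoff Theorem and Simon's theorem.

\section{Rotation for linear and asymptotically linear systems}

We identify $\R^2$ with $\mathbb{C}$, write $\ii$ for the imaginary unit, and measure angles counter-clockwise.

\subsection{Rotation for linear systems}

Let $\Psi\colon[0,T]\to\Sp(1)=\mathrm{SL}(2,\R)$ be a continuous path with $\Psi(0)=I$, such as the fundamental matrix of a linear Hamiltonian system. It is \emph{$T$-nonresonant} if $1$ is not an eigenvalue of $\Psi(T)$. In this case its index is defined as follows \cite{CZ,GM}. Continue the path, through matrices of $\Sp(1)$ without the eigenvalue $1$, until it reaches $-I$ or $\diag(2,\frac12)$. Write the continued path in polar form, $z\mapsto P(t)(e^{\ii\alpha(t)}z)$, with $P(t)$ symmetric and positive definite, $\alpha$ continuous and $\alpha(0)=0$. The final value of $\alpha$ is $m\pi$ for an integer $m$, the \emph{$T$-Maslov index}. (The opposite sign convention would not affect the theorem.)

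For $x\in\R$, let $\theta(x)$ be the increment of the argument of $t\mapsto\Psi(t)e^{\ii x}$ on $[0,T]$, and let $\rho(x)=\abs{\Psi(T)e^{\ii x}}^2$, so that
\[
\Psi(T)e^{\ii x}=\sqrt{\rho(x)}\,e^{\ii(x+\theta(x))}.
\]
The functions $\theta$ and $\rho$ are smooth, and they are $\pi$-periodic because $\Psi(t)$ is odd. The determinant formed by $\Psi(T)e^{\ii x}$ and its $x$-derivative equals $\det\Psi(T)=1$, that is,
\begin{equation}\label{eq:det}
\rho\,(1+\theta')=1.
\end{equation}
The following facts are known \cite{MRZ,GM,BM}. As in \cite{BM}, we make use of the derivative of $\theta$.

\begin{lemma}\label{lem:linear}
Let $\Psi$ be $T$-nonresonant with index $m$, let $k\in\Z$, and set $v=\theta-2k\pi+\ii(\rho-1)$. Then $v$ never vanishes, and its winding number on $[0,2\pi]$ is even. Moreover:
\begin{enumerate}[label=\textup{\roman*)}]
\item if $m\neq2k$, then $\Re v$ has everywhere the sign of $m-2k$;
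\item if $m=2k$, then $\Re v$ takes both signs and the winding number is not zero.
\end{enumerate}
\end{lemma}

\begin{proof}
A zero of $v$ would give a nonzero fixed vector of $\Psi(T)$. The winding number is even because $v$ is $\pi$-periodic.

At an extremum of $\theta$ we have $\rho=1$ by \eqref{eq:det}, so neither $\min\theta$ nor $\max\theta$ equals $2k\pi$. This stays true while the path is being continued, and both numbers vary continuously. Their position relative to $2k\pi$ can therefore be read at the end of the continued path. A positive definite matrix turns every vector by less than $\pi/2$, so at the end $\theta=m\pi+\delta$, where $\delta(x)\in(-\pi/2,\pi/2)$ is the angle by which the final matrix $P$ turns $e^{\ii x}$. This proves i). If $m=2k$, then $P=\diag(2,\frac12)$ and $\delta$ takes both signs, hence so does $\Re v$.

Finally, \eqref{eq:det} gives $\Im v=-\rho\,(\Re v)'$. Thus $v$ meets the imaginary axis only by crossing it counter-clockwise. In case ii) there are such crossings, so the winding number is positive.
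\end{proof}

\subsection{Rotation for asymptotically linear systems}

From now on the hypotheses of the theorem are in force. Since $\abs{D_zH(t,z)}\leq L\abs z$ for some $L$, every nontrivial solution of \eqref{eq:HS} is global and satisfies $e^{-LT}\leq\abs{z(t)}/\abs{z(0)}\leq e^{LT}$ on $[0,T]$. For $x\in\R$ and $y>0$, take the solution with $z(0)=\sqrt y\,e^{\ii x}$. Let $\theta(x,y)$ be the increment of its argument on $[0,T]$, and let $\rho(x,y)=\abs{z(T)}^2/y$.

\begin{lemma}\label{lem:limits}
The functions $\theta$ and $\rho$ extend continuously to $\R\times[0,\infty]$. Their values at $y=0$ and $y=\infty$ are those of the systems $\dot z=J\A(t)z$ and $\dot z=J\B(t)z$, respectively.
\end{lemma}

\begin{proof}
Put $r=\sqrt y$ and $u=z/r$. Then $u(0)=e^{\ii x}$ and
\[
\abs{\dot u-J\A(t)u}\leq\eta_r(t):=\sup_{e^{-LT}\leq\abs\xi\leq e^{LT}}\abs{r^{-1}D_zH(t,r\xi)-\A(t)\xi}.
\]
The functions $\eta_r$ are uniformly bounded, and by (H$_0$) they tend to zero pointwise as $r\to0$. Hence $\int_0^T\eta_r\to0$. By Gronwall's Lemma, $u$ converges to the solution of $\dot z=J\A(t)z$ starting at $e^{\ii x}$, uniformly in $t\in[0,T]$ and $x$. Since $\abs u\geq e^{-LT}$, the increments of the argument converge uniformly too. For $r\to\infty$ use $\B$ and (H$_\infty$).
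\end{proof}

Fix $k\in\Z$. On the closed annulus $\Omega=(\R/2\pi\Z)\times[0,\infty]$ consider the continuous function
\begin{equation}\label{eq:V}
V=\theta-2k\pi+\ii(\rho-1).
\end{equation}
Lemma~\ref{lem:linear} describes $V$ on the two boundary circles. In particular its zeros are interior, and they correspond bijectively to the nontrivial $T$-periodic solutions making $k$ turns around the origin.

On the closed half-plane $\Cp=\{x+\ii y:y\geq0\}$ consider also the map
\begin{equation}\label{eq:F}
F(x+\ii y)=x+\theta(x,y)-2k\pi+\ii y\rho(x,y).
\end{equation}
On $\{y>0\}$ it is a lift of the Poincar\'e map through the universal covering $x+\ii y\mapsto\sqrt y\,e^{\ii x}$ of the punctured plane, and hence a bijection. The covering has constant Jacobian, so $F$ preserves area by Liouville's theorem (which extends to Lipschitz Hamiltonian fields by mollification). By \eqref{eq:det}, $F$ is also a bijection of the real axis. It is continuous, and it is proper because $\theta$ and $1/\rho$ are bounded. Thus $F$ is a homeomorphism of $\Cp$.

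\section{Main result}

We first consider any homeomorphism $F$ of $\Cp$, with displacement $D=F-\id$, that has the following properties.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3.5em]
\item $F$ preserves area, commutes with $\zeta\mapsto\zeta+2\pi$, and maps $\R$ increasingly onto itself.\label{F1}
\item There are $c,R>0$ such that $\Re D\geq c$ on $\{y\geq R\}$.\label{F2}
\item Modulo $2\pi$, $F$ has finitely many fixed points in $\{y>0\}$.\label{F3}
\end{enumerate}
Let $X=\{\zeta\in\Cp:D(\zeta)\neq0\}$, and suppose that $w$ is a continuous square root of $D$ on $X$. By \ref{F2}, after replacing $w$ with $-w$ if necessary, we have $\abs{\arg w}<\pi/4$ on the connected set $\{y\geq R\}$. We then call $w$ \emph{normalized}.

\begin{lemma}\label{lem:sign}
Assume \ref{F1}--\ref{F3}, and let $w$ be a normalized square root of $D$ on $X$. If $a\in\R$ and $F(a)<a$, then $\Im w(a)>0$.
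\end{lemma}

\begin{proof}
Let $U\subset\R$ be an open interval containing $a$ on which $D<0$. There $w$ is purely imaginary and nonzero, so it suffices to prove that $\Im w>0$ at one point of $U$.

\smallskip
\emph{Step 1: a small upward push.}
No point of $F(U)$ is fixed. By \ref{F3}, we can choose a compact interval $K\subset F(U)$ of positive length such that no fixed point has its real part in $K$. Then $D$ does not vanish on the closed set $\{\Re F\in K+2\pi\Z\}$. By periodicity, compactness and \ref{F2}, we have $\abs D>\epsilon$ on this set for some $\epsilon>0$. Take a continuous $2\pi$-periodic function $\beta\colon\R\to[0,\epsilon]$, vanishing outside $K+2\pi\Z$ but not identically, and set
\[
G(\zeta)=F(\zeta)+\ii\beta(\Re F(\zeta)).
\]
The map $G$ fixes the fixed points of $F$. On $X$ we have $\abs{G-F}<\abs D$, so $(G-\id)/D$ has positive real part. Multiplying its principal square root by $w$, we obtain a continuous function $\tilde w$ on $X$ with
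\begin{equation}\label{eq:wtilde}
\tilde w^2=G-\id,\qquad\abs{\arg(\tilde w/w)}<\pi/4.
\end{equation}
In particular, $\Re\tilde w>0$ on $\{y\geq R\}$.

\smallskip
\emph{Step 2: a simple curve that climbs.}
The map $G$ is injective and area preserving, and its image is the complement in $\Cp$ of $W=\{x+\ii y:0\leq y<\beta(x)\}$. In the half-cylinder $\Cp/2\pi\Z$ the sets $G^n(W)$, $n\geq0$, are therefore pairwise disjoint and have the same positive area. Hence they reach arbitrarily large heights.

Fix $R'$ larger than the maximum of $\Im G$ on $\{y\leq R\}$, and choose $q\in W$ whose forward orbit rises above height $R'$. After a translation we may assume that $b:=\Re q\in K$. Then $p:=F^{-1}(b)$ lies in $U$, and $b<p$. Let $\gamma\colon[0,1]\to\Cp$ run injectively along the real axis from $p$ to $b$, and then vertically, through $q$, to $G(p)=b+\ii\beta(b)$. Extend it to a continuous curve on $[0,\infty)$ by
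\[
\gamma(t+1)=G(\gamma(t)).
\]

We claim that $\gamma$ is injective. Since $G$ is injective, it is enough to show that $G^n(\zeta)\notin\gamma([0,1))$ for $\zeta\in\gamma([0,1))$ and $n\geq1$. Now $\gamma([0,1))\subset(b,p]\cup W$, and $G^n(\zeta)\notin W$. If $G^n(\zeta)$ is real, then so are $\zeta,\dots,G^{n-1}(\zeta)$, because $G$ maps $\{y>0\}$ into itself. In that case $G^n(\zeta)=F^n(\zeta)\leq F^n(p)\leq b$. This proves the claim. It follows that $\gamma$ contains no fixed point of $G$, and so lies in $X$.

The curve contains the forward orbit of $q$, so there is a first time $\tau$ at which $\Im\gamma(\tau)=R'$. By the choice of $R'$, we have $\tau>1$ and $\Im\gamma(\tau-1)>R$.

\smallskip
\emph{Step 3: the chords.}
The chord $\gamma(t)-\gamma(s)$ does not vanish on the convex set $\{0\leq s<t\}$, so it has a continuous square root $\chi(s,t)$ there. By \eqref{eq:wtilde} we can choose its sign so that $\chi(s,s+1)=\tilde w(\gamma(s))$ for all $s\geq0$. Move $(s,t)$ along the two segments
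\[
(0,1)\longrightarrow(0,\tau)\longrightarrow(\tau-1,\tau).
\]
On $[0,\tau]$ the height of $\gamma$ is minimal at $0$ and maximal at $\tau$, so $\Im\chi^2\geq0$ on both segments. As $\chi\neq0$, it stays in the closed first quadrant throughout, or in the closed third quadrant throughout. Its final value $\tilde w(\gamma(\tau-1))$ has positive real part. Hence its initial value $\tilde w(p)$ lies in the closed first quadrant. Since $w(p)$ is purely imaginary, \eqref{eq:wtilde} gives $\Im w(p)>0$.
\end{proof}

The same lemma, applied to the mirror image of $F^{-1}$, gives the opposite sign.

\begin{prop}\label{prop:noroot}
Assume \ref{F1}--\ref{F3}, and let $F(a)<a$ for some $a\in\R$. Then $D$ has no continuous square root on $X$.
\end{prop}

\begin{proof}
Suppose that $w$ is one, and normalize it. Let $\sigma(\zeta)=-\bar\zeta$, and set $F^*=\sigma\circ F^{-1}\circ\sigma$ and $\phi=\sigma\circ F$. The displacement $D^*$ of $F^*$ satisfies
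\[
D^*(\phi(\zeta))=\sigma(\zeta)-\sigma(F(\zeta))=\overline{D(\zeta)}.
\]
The map $\phi$ is a homeomorphism of $\Cp$, and $\phi(\{y\leq R\})$ has bounded height. Hence $F^*$ satisfies \ref{F1}--\ref{F3}, and $w^*=\bar w\circ\phi^{-1}$ is a normalized square root of $D^*$. Moreover $D^*(\phi(a))=D(a)<0$. Lemma~\ref{lem:sign} now says that both $w(a)$ and $w^*(\phi(a))=\overline{w(a)}$ have positive imaginary part, which is absurd.
\end{proof}

We can now prove the theorem. As in \cite{GM}, the proof also gives the number of turns of each solution.

\begin{theorem}\label{th:main}
Assume \textup{(H$_\mathrm{reg}$)}, \textup{(H$_0$)} and \textup{(H$_\infty$)}, and let $\dot z=J\A(t)z$ and $\dot z=J\B(t)z$ be $T$-nonresonant, with $T$-Maslov indices $i_0$ and $i_\infty$. Then \eqref{eq:HS} has at least $\abs{i_\infty-i_0}$ nontrivial $T$-periodic solutions. If $i_0$ is even and $i_0\neq i_\infty$, it has at least $\abs{i_\infty-i_0}+1$.
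\end{theorem}

\begin{proof}
There is nothing to prove if $i_0=i_\infty$. The reflection $z\mapsto\bar z$ turns \eqref{eq:HS} into the system with Hamiltonian $-H(t,\bar z)$ and changes the sign of both indices, so we may assume $i_0<i_\infty$. We show that, for $k\in\Z$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $i_0\leq2k<i_\infty$, at least two nontrivial $T$-periodic solutions make $k$ turns;\label{case:a}
\item if $2k=i_\infty$, at least one does.\label{case:b}
\end{enumerate}
These statements give the count. Label two solutions from \ref{case:a} by $2k$ and $2k+1$, and one from \ref{case:b} by $2k$. Solutions with different labels are distinct, and every integer in $[i_0,i_\infty]$ is a label, except $i_0$ when it is odd.

Let $V$ and $F$ be given by \eqref{eq:V} and \eqref{eq:F}. To prove \ref{case:a}, suppose that $V$ has at most one zero in $\Omega$. Then $F$ satisfies \ref{F3}, and we have already checked \ref{F1}. By Lemmata~\ref{lem:linear} and~\ref{lem:limits}, the inequality $2k<i_\infty$ gives \ref{F2}, while $i_0\leq2k$ gives a point $a\in\R$ with $F(a)<a$.

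The set $\Omega\setminus V^{-1}(0)$ is an annulus with at most one interior point removed, so its first homology group is generated by the two boundary circles. By Lemma~\ref{lem:linear}, the winding number of $V$ is even on both, and hence on every loop in this set. Therefore $V$ has a continuous square root there, which we regard as a $2\pi$-periodic function of $x$. On $X$ we have $D=\theta-2k\pi+\ii y(\rho-1)\neq0$, so
\[
\Re\bigl(D\overline V\bigr)=(\theta-2k\pi)^2+y(\rho-1)^2>0.
\]
Thus $V\neq0$ on $X$, and $D/V$ has a continuous principal square root. It follows that $D=V\cdot(D/V)$ has a continuous square root on $X$, contradicting Proposition~\ref{prop:noroot}.

To prove \ref{case:b}, we use Lemma~\ref{lem:linear} again. On the circle $y=0$ we have $\Re V<0$, so the winding number of $V$ is zero. On the circle $y=\infty$ it is not zero. Hence $V$ vanishes somewhere in $\Omega$.
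\end{proof}

\begin{remark}[Regularity]
Under (H$_\mathrm{reg}$) the Poincar\'e map need not be of class $C^1$. A proof through the index bound therefore needs that bound for homeomorphisms, where it is a theorem of Pelikan and Slaminka \cite{PS} resting on Brouwer's theory of planar homeomorphisms. The proof above never differentiates the nonlinear map.
\end{remark}

\begin{remark}[The two ends]
Preservation of area by the nonlinear map enters only in Step~2 of Lemma~\ref{lem:sign}, together with the fact that the end $y=0$ of $\Omega$ has finite area. The end $y=\infty$ has infinite area, so the two ends cannot be exchanged. This agrees with the examples in \cite[Section~3]{GM}, where case \ref{case:b} may produce exactly one solution.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{AZ} H. Amann and E. Zehnder, Periodic solutions of asymptotically linear Hamiltonian systems, \emph{Manuscripta Math.} 32 (1980), 149--189.

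\bibitem{Bir} G. D. Birkhoff, Proof of Poincar\'e's geometric theorem, \emph{Trans. Amer. Math. Soc.} 14 (1913), 14--22.

\bibitem{BM} A. Boscaggin and E. Mu\~noz-Hern\'andez, Planar Hamiltonian systems: index theory and applications to the existence of subharmonics, arXiv:2203.02998.

\bibitem{BN} M. Brown and W. D. Neumann, Proof of the Poincar\'e--Birkhoff fixed point theorem, \emph{Michigan Math. J.} 24 (1977), 21--31.

\bibitem{CZ} C. Conley and E. Zehnder, Morse-type index theory for flows and periodic solutions for Hamiltonian equations, \emph{Comm. Pure Appl. Math.} 37 (1984), 207--253.

\bibitem{DR} F. Dalbono and C. Rebelo, Poincar\'e--Birkhoff fixed point theorem and periodic solutions of asymptotically linear planar Hamiltonian systems, \emph{Rend. Sem. Mat. Univ. Politec. Torino} 60 (2002), 233--263.

\bibitem{Fra} J. Franks, Generalizations of the Poincar\'e--Birkhoff theorem, \emph{Ann. of Math.} 128 (1988), 139--151.

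\bibitem{Gid} P. Gidoni, A topological degree theory for rotating solutions of planar systems, arXiv:2109.04971.

\bibitem{GM} P. Gidoni and A. Margheri, Lower bound on the number of periodic solutions for asymptotically linear planar Hamiltonian systems, arXiv:1805.11041.

\bibitem{Hopf} H. Hopf, \"Uber die Drehung der Tangenten und Sehnen ebener Kurven, \emph{Compositio Math.} 2 (1935), 50--62.

\bibitem{LW} P. Le Calvez and J. Wang, Some remarks on the Poincar\'e--Birkhoff theorem, \emph{Proc. Amer. Math. Soc.} 138 (2010), 703--715.

\bibitem{MRZ} A. Margheri, C. Rebelo and F. Zanolin, Maslov index, Poincar\'e--Birkhoff theorem and periodic solutions of asymptotically linear planar Hamiltonian systems, \emph{J. Differential Equations} 183 (2002), 342--367.

\bibitem{PS} S. Pelikan and E. E. Slaminka, A bound for the fixed point index of area-preserving homeomorphisms of two-manifolds, \emph{Ergodic Theory Dynam. Systems} 7 (1987), 463--479.

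\bibitem{Sim} C. P. Simon, A bound for the fixed-point index of an area-preserving map with applications to mechanics, \emph{Invent. Math.} 26 (1974), 187--200.

\end{thebibliography}

\end{document}
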